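# Stable intermittent cluster synchronization and extreme events in Hindmarsh–Rose rings of every even size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Intermittent synchronization of two neuronal clusters has been proposed, on numerical evidence, as a source of extreme events in a unidirectional ring of Hindmarsh–Rose neurons. We prove that this mechanism occurs on an attractor of the full network. For an open set of parameters, with weak inhibitory synapses and slow adaptation, the two clusters alternate many times and then burst together for a short interval. The mean field crosses the level $\mu+n\sigma$ at these episodes and nowhere else, where $n\ge4$ may be prescribed. The state is exponentially stable against all perturbations, including those that split a cluster. One parameter set works for every even ring, and for every strongly connected bipartite network with equal classes and normalized inputs. The interevent interval diverges logarithmically at the onset of the events. In the regime treated here, the events recur periodically and the bursts are plateaus.

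## I. Introduction

An extreme event (EE) is a rare excursion of an observable far from its usual range. It is commonly identified by a threshold placed several standard deviations above the mean [1]. In neuronal networks such excursions are associated with sudden synchrony, which makes them of interest in connection with epileptic seizures.

Several routes to EE are known in coupled neurons. They include the recruitment of FitzHugh–Nagumo units by a small excited group [2], and occasional in-phase firing of two Hindmarsh–Rose (HR) neurons [3,4]. Park and Rubchinsky [5] traced intermittent synchrony in two inhibitory cells to overlapping spikes, using slow–fast geometry together with simulation. More recent numerical work concerns the propagation and control of EE [6] and their dependence on topology [7].

The closest study is that of Sree Ardhanareeswaran, Sudharsan, Senthilvelan and Ghosh [8]. In a unidirectional ring of 100 HR neurons, they found that the odd and even neurons form two clusters which mostly fire out of phase. An EE appears in the mean field when the clusters briefly coincide. Their two-cluster runs start inside an invariant subspace, on which every even ring reduces to the same pair of neurons. Such runs do not decide whether the clusters survive a perturbation. With a separate initial condition for each neuron, they recorded only three events in $10^9$ steps. We know of no proof that the mechanism occurs, and of no analysis of its stability in the full ring.

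In this article we prove both, in a slow–fast regime of the same equations. The events occur for an open set of initial conditions, which includes states with all neurons different. The admissible parameters do not depend on the size of the network, and the interevent interval obeys an explicit law.

Our tools have well-known origins. The step-synapse limit and the description of timing by ratios of slow speeds come from Somers and Kopell [9]. The anti-phase rhythm is the synaptic escape of Skinner, Kopell and Marder [10]. We use the master stability reduction for clusters [11], and our return map is of period-incrementing type [12]. The new steps are the construction of the rare overlap, the proof of its stability for all sizes at once, and the threshold estimate.

Section II gives the model and the theorem. Section III constructs the events, and Sec. IV proves their stability. Section V concludes, and Appendix A contains the estimate of the mean field.

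## II. Locally coupled network

We consider
$$
\begin{aligned}
\dot x_i&=y_i+bx_i^2-ax_i^3-z_i+I+k(v_s-x_i)\sum_l W_{il}\Gamma(x_l),\\
\dot y_i&=c-dx_i^2-y_i,\\
\dot z_i&=r[s(x_i-x_r)-z_i],
\end{aligned}\tag{1}
$$
where $i=1,\dots,N$ and $\Gamma(x)=1/(1+e^{-\lambda(x-\theta)})$. As in Ref. [8], $k<0$ is called inhibitory.

A network is *admissible* if $W$ is nonnegative and irreducible, its rows sum to one, and its nodes form two classes of equal size with no links inside a class. The ring of Ref. [8], $W_{i,i+1}=1$, is admissible for every even $N$. So are its bidirectional version and the complete bipartite network.

The states that are constant on each class form the invariant two-cluster subspace. There Eq. (1) reduces to two mutually coupled neurons, whatever the network. The observable is $X_m=N^{-1}\sum_i x_i$, with time average $\mu$ and standard deviation $\sigma$. The EE threshold is $H_s=\mu+n\sigma$.

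### A. Emergence of extreme events

We keep the values
$$a=1,\quad b=3,\quad c=1,\quad s=5,\quad x_r=-1.6$$
of Ref. [8]. For small $\varepsilon>0$ we choose the synapse
$$
k=-6\varepsilon-3\varepsilon^2,\qquad v_s=2+\tfrac{9}{20}\varepsilon,\qquad \theta=-\tfrac{29}{20}\varepsilon. \tag{2}
$$
A neuron is *active* when $x_i>1$. A *synchronous episode* is a maximal time interval on which all neurons are active.

**Theorem.** *Fix $n\ge4$. For every sufficiently small $\varepsilon$ there is a current $I_c=10+O(\varepsilon)$ with the following property. Take $I\ne I_c$ close enough to $I_c$, then $r>0$ small enough, and then $\lambda$ large and $d>0$ small enough. Equation (1) has a periodic two-cluster orbit for which the following hold on every admissible network.*

1. *The orbit is exponentially orbitally stable in $\mathbb R^{3N}$.*
2. *If $I<I_c$, the clusters alternate, there is no synchronous episode, and $X_m<H_s$ at all times.*
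3. *If $I>I_c$, activity passes $M$ times from one cluster to the other without overlap. A synchronous episode follows, and the pattern repeats. Throughout each episode $X_m>H_s$, and its peak exceeds $\mu+1.4$. At all times farther than $\varepsilon^2/r$ from an episode, $X_m<\mu+4\sigma\le H_s$.*
4. *As $I\downarrow I_c$, the number $M$ and the interevent interval $T_{EE}$ satisfy*
$$
M=\frac{\ln(I-I_c)}{\ln F_c}+O(1),\qquad 
\lim_{r\to0} rT_{EE}=C_\varepsilon\ln\frac1{I-I_c}+O(1), \tag{3}
$$
*where $F_c=\frac14+O(\varepsilon)$ and $C_\varepsilon=\frac38+O(\varepsilon)$. The limit is taken after $\lambda\to\infty$ and $d\to0$.*

*Statements 1–3 persist, with the same $M$, on an open neighborhood of these values in the space of all parameters. This neighborhood is independent of the network.*

Every solution starting near the orbit converges to it with an asymptotic phase. The two clusters therefore form by themselves. The mean field of such a solution has the same $\mu$ and $\sigma$, and eventually the same events.

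### B. Slow–fast form

We first take $d=0$ and $y_i=1$, and replace $\Gamma$ by the unit step at $\theta$. These simplifications are removed in Sec. IV D. Put
$$
x=1+\xi,\quad z=I+3+\zeta,\quad \tau=rt,\quad \gamma=I-10,
$$
and
$$
\beta=\tfrac9{20},\quad \rho=1+\varepsilon,\quad \kappa=-k=3(\rho^2-1),\quad v=1+\beta\varepsilon,\quad \vartheta=-\rho-\beta\varepsilon .
$$
Each cluster obeys
$$
r\xi_\tau=f(\xi)-\zeta,\qquad \zeta_\tau=G:=5\xi-\zeta-\gamma. \tag{4}
$$
Here $f=f_0$ (input off) when the other cluster lies below $\vartheta$, and $f=f_1$ (input on) when it lies above, with
$$
f_0=3\xi-\xi^3,\qquad f_1=f_0+\kappa(\xi-v).
$$
The knees of $f_0$ are at $\xi=\pm1$ and those of $f_1$ at $\xi=\pm\rho$. We always have $\gamma=O(\varepsilon)$, so an isolated neuron is a relaxation oscillator.

Let $V(\zeta)$ be the upper branch of $f_0=\zeta$. Let $U(\zeta)$ and $L(\zeta)$ be the upper and lower branches of $f_1=\zeta$. The slow speeds on them satisfy $G_V>0$, $G_U>0$ and $G_L<0$. Four levels matter:
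$$
\zeta_\pm=f_1(\pm\rho),\qquad \zeta_c=f_0(v)=f_1(v),\qquad \zeta_\theta=f_1(\vartheta).
$$
Taylor expansion gives $\zeta_-=-2-12\varepsilon+O(\varepsilon^2)$ and, up to $O(\varepsilon^3)$,
$$
2-\zeta_c=\zeta_\theta-\zeta_-=3\beta^2\varepsilon^2,\qquad \zeta_+-\zeta_c=3(1-\beta)^2\varepsilon^2. \tag{5}
$$
Up to $O(\varepsilon)$, the speed $|G|$ equals $3$ near the knees. It equals $12$ at the far ends of the branches, where $|\xi|\approx2$.

We use two classical facts about Eq. (4) as $r\to0$ [13]:

- A solution in the basin of an attracting branch first relaxes to it at fixed $\zeta$, and then follows the slow flow. On compact parts of the branch, after this initial layer, $\xi_\tau\to G/f'$.
- If the slow flow reaches a nondegenerate knee with $G\neq0$, the solution passes to the opposite branch in slow time $o(1)$.

From Sec. III on, constants may depend on $\varepsilon$ except in expansions in $\varepsilon$.

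## III. Birth of extreme events: local mechanism

### A. Two kinds of hand-over

Consider the limit $r=0$. During a *half-cycle*, the active cluster moves along $V$ and the silent cluster along $L$. The half-cycle ends when the silent cluster reaches $\vartheta$, at the level $\zeta_\theta$, and switches on the input of the active one.

Let $\zeta$ be the level of the active cluster at that moment. Its fast velocity becomes $\kappa(V(\zeta)-v)$. The sign of this quantity separates two cases.

**(i) Ordinary hand-over, $\zeta_c<\zeta<2$.** Here $V(\zeta)<v$, and $f_1<\zeta$ on $(L(\zeta),v]$. The active cluster falls to $L(\zeta)<\vartheta$. When it crosses $\vartheta$, the input of the other cluster switches off. Since $\zeta_\theta<-2$, that cluster rises to $V(\zeta_\theta)$. The two are never active together.

The next half-cycle ends at the level $h(\zeta)$ defined by
$$
\int_{\zeta_\theta}^{h(\zeta)}\frac{d\zeta'}{G_V}=\int_{\zeta_\theta}^{\zeta}\frac{d\zeta'}{|G_L|}. \tag{6}
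$$
This formula also defines $h$ slightly below $\zeta_c$. On the range we use,
$$
h'(\zeta)=\frac{G_V(h(\zeta))}{|G_L(\zeta)|}=\frac14+O(\varepsilon)<\frac13,\qquad \frac{\partial h}{\partial\gamma}<0 .
$$

The condition $h(\zeta_c)=\zeta_c$ equates two travel times. Written as integrals over the potential, as in Eq. (A1), they are smooth in $(\varepsilon,\gamma)$. Both equal $\frac34\ln2$ at $(0,0)$, and their $\gamma$-derivatives have opposite signs. The implicit function theorem gives a solution
$$\gamma_c=\gamma_1\varepsilon+O(\varepsilon^2).$$
Set $I_c=10+\gamma_c$, and let $F_c=h'(\zeta_c)$ at this value. We call the corresponding half-cycle *marginal*. Its length is $T_*=\frac34\ln2+O(\varepsilon)$.

**(ii) Exceptional hand-over, $\zeta$ slightly below $\zeta_c$.** Now $V(\zeta)>v$. The active cluster moves up to $U(\zeta)$ and stays on $U$ until it reaches $\zeta_+$. We compute the ensuing motion at $\gamma=\gamma_c$ and $\zeta\uparrow\zeta_c$, omitting terms $O(\varepsilon^3)$.

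By Eq. (5), the stay on $U$ lasts $(1-\beta)^2\varepsilon^2$. The silent cluster reaches its knee $\zeta_-$ after the shorter time $\beta^2\varepsilon^2$ and jumps to $U$. Both clusters are then active for the time
$$
\Delta=(1-2\beta)\varepsilon^2=\varepsilon^2/10 .
$$
The first cluster then falls to $L(\zeta_+)$. The second loses its input and moves to $V$ at the level $\zeta_-+12\Delta$, which exceeds $\zeta_\theta$.

Let $R(\zeta)$ be the level at which the next half-cycle ends. Relative to the marginal half-cycle, the new active cluster has a head start and the new silent cluster has farther to go. The total gain in time is
$$
\frac{12\Delta-3\beta^2\varepsilon^2}{12}+\frac{3(1-\beta)^2\varepsilon^2}{12}=\frac{\varepsilon^2}{8}.
$$
Therefore $R(\zeta_c)=\zeta_c+\frac38\varepsilon^2+O(\varepsilon^3)$. Since $\frac38<3\beta^2$, we obtain
$$
\zeta_c<R(\zeta_c)<2. \tag{7}
$$
The next hand-over is thus ordinary.

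All these inequalities are strict, so they persist for $(\zeta,\gamma)$ near $(\zeta_c,\gamma_c)$. The map $R$ is smooth. It is strictly decreasing, because a smaller $\zeta$ gives a longer overlap and a larger head start.

**Lemma 1.** *For $\gamma$ slightly below $\gamma_c$, the map $h$ has an attracting fixed point in $(\zeta_c,2)$. For $\gamma$ slightly above $\gamma_c$, there is an attracting cycle*
$$
\zeta_0<\zeta_c<\zeta_M<\dots<\zeta_1<2,
$$
*with $\zeta_1=R(\zeta_0)$, $\zeta_{i+1}=h(\zeta_i)$ and $\zeta_0=h(\zeta_M)$. The number $M$ satisfies Eq. (3), and*
$$
(\gamma-\gamma_c)+|\zeta_i-\zeta_c|\le C\,3^{-i},\qquad 1\le i\le M. \tag{8}
$$

*Proof.* Let $\zeta_*$ be the fixed point of $h$. The difference $\zeta_c-\zeta_*$ has the sign and the order of $\gamma-\gamma_c$. This proves the first claim.

For $\gamma>\gamma_c$, let $M$ be the least integer with $h^M(R(\zeta_c))<\zeta_c$, and put $\Phi=h^M\circ R$. Minimality gives $h(\zeta_c)\le\Phi(\zeta_c)<\zeta_c$. Since $\Phi$ is strictly decreasing, $\Phi(h(\zeta_c))>h(\zeta_c)$. Hence $\Phi$ has a fixed point $\zeta_0\in(h(\zeta_c),\zeta_c)$, and $\zeta_M=h^{-1}(\zeta_0)>\zeta_c$.

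Iterates of the smooth contraction $h$ satisfy $h^i(R(\zeta_c))-\zeta_*\asymp h'(\zeta_*)^i$. Also $h'(\zeta_*)=F_c+O(\gamma-\gamma_c)$. These two relations give the formula for $M$. Finally, $|\Phi'|\le C3^{-M}<1$, and Eq. (8) follows from
$$0<\zeta_c-\zeta_*<\zeta_i-\zeta_*\le C3^{-i}.\qquad\square$$

By Eq. (8), the cycle lasts $MT_*+O(1)$. This is the second law in Eq. (3), with $C_\varepsilon=T_*/\ln(1/F_c)=\frac38+O(\varepsilon)$.

We now pass to small $r>0$. Take the section on which the active cluster has $\zeta=0$. Follow the flow through one cycle, and relabel the clusters as active and silent.

Between switches, each cluster obeys the planar system (4). The upward crossings of $\vartheta$ occur on $L$, where $\xi_\tau\to G_L/f_1'>0$. The downward crossings occur during jumps. All crossings are therefore transversal.

Near the singular cycle, the return map is consequently continuous and converges uniformly as $r\to0$. Its limit depends only on the level of the silent cluster and takes values on the branches. There it is conjugate to the contraction of Lemma 1. A small box, chosen narrowest in that level, is mapped into its interior. Brouwer's theorem gives a periodic orbit, and this orbit converges to the singular cycle as $r\to0$.

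### B. Statistics of the mean field

Let $Y=X_m-1=(\xi_1+\xi_2)/2$. Let $Y_*$ be its profile on the marginal half-cycle, with mean $\mu_*$ and standard deviation $\sigma_*$. Appendix A proves the following estimate.

**Lemma 2.** *For small $\varepsilon$, we have $Y_*=O(\varepsilon)$ and $\max Y_*\le\mu_*+4\sigma_*-0.02\,\varepsilon$.*

Jumps occupy a vanishing fraction of time, and by Eq. (8) the half-cycles approach the marginal one geometrically. The mean and standard deviation of $Y$ on our orbit therefore tend to $\mu_*$ and $\sigma_*$, as $r\to0$ and then $\gamma\to\gamma_c$. We compare $Y$ with the threshold on three parts of the orbit.

*Half-cycles.* At $\gamma=\gamma_c$, each half-cycle starts with the active cluster at a level $\ge\zeta_\theta$ and the silent cluster at a level $\ge\zeta_c$. Both $V$ and $L$ are decreasing, so $Y\le Y_*$ up to time $T_*$. Afterwards $Y\le(v+\vartheta)/2$, which is the final value of $Y_*$. By continuity, $Y\le\max Y_*+o(1)$ as $\gamma\to\gamma_c$.

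*Ordinary jumps.* At first one cluster falls while the other remains at $\vartheta$, so $Y$ decreases. From the moment both are at $\vartheta$, the falling cluster approaches $L(\zeta)$ exponentially, at a rate bounded below independently of $\varepsilon$. The rising cluster obeys
$$
\dot\xi=(\xi+1)^2(2-\xi)+O(\varepsilon).
$$
It needs a time of order at least $\varepsilon^{-1/2}$ to reach $\xi=0$, and until then $Y<-\frac12$. After that,
$$
Y\le\tfrac12\big[V(\zeta_\theta)+L(\zeta)\big]+O\big(e^{-c_0/\sqrt\varepsilon}\big)
$$
with $c_0>0$ independent of $\varepsilon$. The first term is the initial value of $Y$ on the next half-cycle. The error is smaller than the margin in Lemma 2.

*The exceptional hand-over.* It begins a slow time $\beta^2\varepsilon^2+O(\varepsilon^3)$ before the synchronous episode and ends with that episode. Throughout the episode one cluster has $\xi\ge1$ and the other has $\xi\ge0$, so $Y\ge\frac12$. While both are on $U$, one has $\xi\ge\rho$ and the other has $\xi>2$, so $Y>\frac32$.

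Choose $\varepsilon$ so small that $|\mu_*|+n\sigma_*<0.05$. The three bounds then give statements 2 and 3 for the step synapse.

The events are collective. On the singular cycle, each neuron has $1\le|\xi|\le2+O(\varepsilon)$ and a mean close to zero. No single neuron rises even three of its own standard deviations above its mean.

## IV. Robustness of cluster synchronization

### A. Reduction to one complex parameter

Linearize Eq. (1) about a two-cluster orbit. Let $J_1,J_2$ be the Jacobians of the two clusters with respect to their own states. Let $C_1,C_2$ be the Jacobians with respect to the presynaptic state. Following Ref. [11], consider
$$
\dot\eta_1=J_1\eta_1+wC_1\eta_2,\qquad \dot\eta_2=J_2\eta_2+wC_2\eta_1,\qquad w\in\mathbb C. \tag{9}
$$

Split an eigenvector of $W$ into its parts on the two classes. If the eigenvalue $w$ is nonzero, the two parts span an invariant subspace on which the linearization is Eq. (9). If $w=0$, a nonzero part gives one diagonal block of Eq. (9). Pass to the quotient and repeat. This shows that every Floquet multiplier of the network is a multiplier of Eq. (9) for some eigenvalue $w$ of $W$.

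By the Perron–Frobenius theorem, $|w|\le1$ and the pair $w=\pm1$ occurs exactly once. For the ring, $w^N=1$.

Let $\Pi(w)$ be the evolution matrix of Eq. (9) over one cycle, with the clusters relabeled as active and silent. The monodromy matrix is $\Pi$ or $\Pi^2$. The function $\Pi$ is entire and is real for real $w$. Changing the sign of $\eta_2$ shows that its spectral radius is even in $w$.

We say that $\Pi$ has **property (P)** if:

- $\Pi(1)$ has the simple eigenvalue $1$, and its other eigenvalues lie in the open unit disk;
- the eigenvalue continuing $1$ has modulus at most $e^{-c_1\varphi^2}$ at $w=e^{i\varphi}$, for small $\varphi$ and some $c_1>0$;
- the spectral radius is less than one for $|w|=1$, $w\ne\pm1$.

Property (P) implies statement 1 for every admissible network. For a ring this is immediate. In general, the logarithm of the spectral radius of a holomorphic matrix function is subharmonic [14]. Here it is nonpositive on the unit circle and negative on arcs, so it is negative inside. The network thus has one simple multiplier $1$, and all its other multipliers lie inside the unit disk.

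Property (P) is also stable. Consider holomorphic perturbations that are uniformly small on $|w|\le2$ and preserve reality, evenness of the spectral radius, and the eigenvalue $1$ at $w=1$. The logarithm of the modulus of the leading eigenvalue is even in $\varphi$ and vanishes at $\varphi=0$. Its second derivative stays negative near $\varphi=0$, by Cauchy's estimates. The remaining conditions persist by compactness.

### B. Transfer of time shifts

Between switches, a variation $(P,Q)$ of a solution of Eq. (4) satisfies
$$
rP_\tau=f'(\xi)P-Q,\qquad Q_\tau=5P-Q .
$$
One solution is the velocity $Z=(\xi_\tau,G)$. We say that a variation *has shift $\delta$* if it equals $-\delta Z+O(e^{-c_2/r})$ for some $c_2>0$.

A presynaptic crossing delayed by $\delta$ produces a switch delayed by $\delta^{\rm sw}=w\delta$. At the switch, the variation jumps by $(Z^--Z^+)\delta^{\rm sw}$, where $Z^\mp$ are the velocities before and after it.

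**Lemma 3.** *Along the orbit of Sec. III, as $r\to0$:*

*(a) On an attracting branch, a bounded variation acquires a shift after any positive slow time. This shift differs from the initial value of $-Q/G$ by $O(r)$.*

*(b) Passage through a knee and the ensuing jump preserve the shift.*

*(c) Suppose a switch moves a cluster from a branch with speed $G^-$ to a branch with speed $G^+$. Its new shift is*
$$
\delta^+=\delta^{\rm sw}+\frac{G^-}{G^+}\,(\delta^--\delta^{\rm sw})+o(1). \tag{10}
$$
*If it crosses $\vartheta$ during this transition, the crossing is delayed by $\delta^{\rm sw}+o(1)$.*

*Proof.* (a) Put $\Lambda=\xi_\tau Q-GP$ and $\delta=-Q/G$. Direct calculation gives
$$
\Lambda_\tau=\Big(\frac{f'}r-1\Big)\Lambda,\qquad \delta_\tau=\frac{5\Lambda}{G^2},\qquad (P,Q)=-\delta Z-\Big(\frac\Lambda G,\,0\Big).
$$
On an attracting branch, $\Lambda$ decays at a rate of order $1/r$. The total change of $\delta$ is therefore $O(r|\Lambda(0)|)$.

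(b) We have
$$\tfrac12(5rP^2+Q^2)_\tau=5f'P^2-Q^2.$$
The slow time spent with $f'>0$ is $o(1)$. Hence an error grows by at most $e^{o(1/r)}$, and an exponentially small error remains exponentially small.

(c) After the switch, write the variation as $-\delta^{\rm sw}Z+E$. Up to an exponentially small error, $E$ starts from the bounded vector $(\delta^{\rm sw}-\delta^-)Z^-$. Over a fixed interval $t_1$ of the fast time $t$, the vector $E$ stays bounded and its second component changes by $O(r)$.

At the end of this interval the cluster lies within a distance $\eta$ of its new branch, where $\eta$ becomes arbitrarily small for large $t_1$ and small $r$. For $E$ we then have
$$
-\frac QG=(\delta^--\delta^{\rm sw})\frac{G^-}{G^+}+O(\eta)+o(1),\qquad r\Lambda=O(\eta)+o(1).
$$
Apply the estimate in (a), let $r\to0$, and then let $t_1\to\infty$. This gives Eq. (10).

At a crossing during the transition, $|\xi_\tau|$ is of order $1/r$. Thus $E$ displaces the crossing by only $O(r)$. $\square$

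Let $\delta_A$ and $\delta_S$ be the shifts of the active and silent clusters. In an ordinary hand-over, the active cluster is switched with delay $w\delta_S$, and it crosses $\vartheta$ with the same delay. The silent cluster is then switched with delay $w^2\delta_S$. By Eq. (10), the new pair $(\delta_A,\delta_S)$ is obtained by applying
$$
B(w)=\begin{pmatrix}0&(1+g)w^2-g\\ -F&(1+F)w\end{pmatrix},\qquad
F=\frac{G_V(\zeta)}{|G_L(\zeta)|},\quad g=\frac{|G_L(\zeta_\theta)|}{G_V(\zeta_\theta)}. \tag{11}
$$
Both $F$ and $g$ equal $\frac14+O(\varepsilon)$.

In the exceptional hand-over, parts (b) and (c) give
$$
\delta_S^{\rm new}=F_1\delta_A+(1-F_1)w\delta_S,\qquad
\delta_A^{\rm new}=g_1\delta_S+(1-g_1)w\delta_S^{\rm new}.
$$
Here $F_1=G_V/G_U$ at the first switch and $g_1=G_U/G_V$ at the second. Call this linear map $K(w)$. We need only that it is bounded for $|w|\le2$, uniformly in $\gamma$, and that $K(1)$ fixes $(1,1)^T$, as does $B(1)$.

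By Lemma 3(a), the initial variations enter in the limit only through $-Q/G$, and the final variations are multiples of $Z$. Hence, as $r\to0$, $\Pi(w)$ converges uniformly on $|w|\le2$. The nonzero spectrum of its limit is that of $B(w)$ when $\gamma<\gamma_c$. When $\gamma>\gamma_c$, it is that of
$$
\Pi_M(w)=B_M(w)\cdots B_1(w)K(w),
$$
where $B_i$ is evaluated at $\zeta_i$.

### C. Stability for all network sizes

**Lemma 4.** *For small $\varepsilon$, the matrix $B$ has property (P). So does $\Pi_M$ when $\gamma-\gamma_c>0$ is small enough.*

*Proof.* Write an eigenvalue of $B$ as $m=w\nu$, and put $\omega=w^{-2}$. The characteristic equation becomes
$$
(\nu-1)(\nu-F)=Fg(\omega-1). \tag{12}
$$
At $\omega=1$ its roots are $1$ and $F$. Define
$$
C_0=(1-F)^2-Fg(3-F)=\tfrac{25}{64}+O(\varepsilon)>0 .
$$
For $\nu=e^{i\psi}$,
$$
\begin{aligned}
|Fg+(\nu-1)(\nu-F)|^2-(Fg)^2
&=2(1-\cos\psi)\big[|\nu-F|^2-Fg(2\cos\psi+1-F)\big]\\
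&\ge2C_0(1-\cos\psi).
\end{aligned}
$$
If $\nu$ solves Eq. (12) with $|\omega|=1$, the left side vanishes. A root on the unit circle therefore requires $\nu=\omega=1$.

For $\omega=e^{i\phi}$ near $1$, expansion of Eq. (12) gives
$$
|\nu|^2=1-\frac{Fg\,C_0}{(1-F)^3}\,\phi^2+O(\phi^4).
$$
By continuity, both roots lie inside the disk for all $|\omega|=1$ with $\omega\ne1$. This proves (P) for $B$.

Let $B_c$ be the marginal matrix, and let $m(w)$ be its eigenvalue with $m(1)=1$. By Eq. (8), $\|B_i-B_c\|\le C3^{-i}$. We use the following consequence of the discrete Gronwall inequality: if $\|B_c^{\,l}\|\le Cq^l$ for all $l$, then $\|B_M\cdots B_1\|\le C'q^M$, with $C'$ independent of $M$.

On a small complex disk about $w=1$, the powers of $B_c/m$ are uniformly bounded. The matrices $m^{-M}\Pi_M$ are therefore holomorphic and uniformly bounded there. Their determinants tend to zero, because $|\det B_i/m^2|<\frac12$.

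Each of these matrices has the eigenvalue $1$ at $w=1$, so their traces at that point tend to $1$. By Cauchy's estimates, the traces lie within $\frac14$ of $1$ on a smaller disk independent of $M$. On this disk one eigenvalue tends to zero. The other is a holomorphic function $e_M(w)$ with $e_M(1)=1$ and $|e_M-1|<\frac12$.

The function $\ln|e_M(e^{i\varphi})|$ is even in $\varphi$, vanishes at zero, and has a uniformly bounded second derivative. Hence the leading eigenvalue of $\Pi_M$ satisfies
$$
\ln|m^Me_M|\le(C-c_1M)\varphi^2
$$
on a fixed arc about $w=1$. For large $M$ this is negative when $\varphi\neq0$. The arc about $w=-1$ follows by symmetry.

On the rest of the unit circle, $\|B_c^{\,l}\|\le Cq^l$ uniformly, with some $q<1$. There $\|\Pi_M\|\le C''q^M<1$ for large $M$. Since $M\to\infty$ as $\gamma\downarrow\gamma_c$, the lemma follows. $\square$

Thus the long anti-phase interval damps every transverse disturbance by more than a single event can amplify it. Because (P) is stable, it holds for the step-synapse orbit at all sufficiently small $r>0$.

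### D. Smooth synapses

Fix such an $r$. The orbit has finitely many threshold crossings per period, and all are transversal. At each crossing the other cluster is away from the threshold, so the input of the crossing cluster is locally constant.

Let $\lambda\to\infty$ and $d\to0$. Nearby solutions of Eq. (1) converge uniformly over one cycle. Near a crossing, the measure $\Gamma'(x(t))\,dt$ converges to a point mass of weight $1/|\dot x|$. In Eq. (9), this measure multiplies the presynaptic variation, which is continuous at that crossing.

The solutions of Eq. (9) therefore converge to those defined by the jump rule of Sec. IV B. The convergence is uniform for $|w|\le2$ and locally uniform in the initial state. At $d=0$, the variations of $y$ obey $\delta\dot y=-\delta y$ and add only multipliers inside the unit disk.

Taking $w=1$ shows that the two-cluster return maps converge in $C^1$. The fixed point is nondegenerate by (P), so it persists. Property (P) and the strict inequalities of Sec. III B persist with it.

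For finite $\lambda$, the orbit and $\Pi$ depend smoothly on all parameters. The same conclusions therefore hold on an open parameter set. Neither $N$ nor $W$ entered any of the choices. This completes the proof of the theorem. $\square$

## V. Conclusion

We have proved that intermittent cluster synchronization generates extreme events on an attractor of the HR network. During the anti-phase interval, successive bursts become slightly shorter. Eventually one of them is still above the reversal potential $v_s$ when the synaptic input arrives. That burst is prolonged, the other cluster joins it, and the mean field rises far above its usual range.

The theorem extends the finding of Ref. [8] in four ways. It is a proof, and it needs no symmetry in the initial conditions. It holds for all even rings and all admissible bipartite networks at the same parameters. It allows any threshold $n\ge4$. It also gives the logarithmic law (3) for the rarity of the events.

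The result has limits. It does not cover the simulated values $d=5$, $I=4$, $r=0.01$ and $\lambda=10$. With $d$ small, a burst is a plateau without internal spikes, as in the FitzHugh–Nagumo model. A synchronous episode is an overlap of bursts lasting about $\varepsilon^2/(10r)$, a small part of one burst. The events are periodic, so the chaos and the Weibull statistics reported in Ref. [8] remain unproved. Our smallness conditions are not explicit, and the size of the basin may depend on $N$. Whether chaotic two-cluster events can be stable in a large ring is left open.

## Appendix A

We prove Lemma 2. Put $D(u)=u^3+2u$. On the marginal half-cycle, write $V=1+p$ and $L=-\rho-q$. Both $p$ and $q$ decrease to $\beta\varepsilon$. The remaining slow times are
$$
\mathcal T_V(p)=\int_{\beta\varepsilon}^{p}\frac{3l(2+l)\,dl}{D(1+l)-\gamma_c},\qquad
\mathcal T_L(q)=\int_{\beta\varepsilon}^{q}\frac{3l(2\rho+l)\,dl}{D(\rho+l)-\kappa(\rho+l+v)+\gamma_c}. \tag{A1}
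$$
With $u=1+l$, both integrands equal $\varpi(u)[1+O(\varepsilon)]$, where
$$\varpi(u)=\frac{3(u^2-1)}{D(u)}.$$
The ratio of the second integrand to the first is $1+\varepsilon\Omega(u)+O(\varepsilon^2)$, uniformly in $u$, with
$$
\Omega(u)=\frac2{u+1}+\frac{4+6u-3u^2-2\gamma_1}{D(u)} .
$$

At each instant $\mathcal T_V(p)=\mathcal T_L(q)$. Since $\varpi(1+l)\asymp l$ and $q\ge\beta\varepsilon$, this gives first $p-q=O(\varepsilon q)$. It then gives, uniformly,
$$
p-q=\varepsilon\,\Theta(1+q)+O(\varepsilon^2),\qquad \Theta(u)=\frac1{\varpi(u)}\int_1^u\Omega\varpi\,du' .
$$
Consequently,
$$
Y_*=\tfrac\varepsilon2(\Theta-1)+O(\varepsilon^2). \tag{A2}
$$

At the start of the half-cycle, $p=1+\frac43\varepsilon$ and $q=1+\varepsilon$, up to $O(\varepsilon^2)$. Hence $\Theta(2)=\frac13$, which means $\int_1^2\Omega\varpi\,du=\frac14$. Let
$$
S=\int_1^2\frac{du}{u^2+2}=\frac1{\sqrt2}\arctan\frac1{\sqrt8}=0.24030\ldots
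$$
Partial fractions give
$$
\int_1^2\Omega\varpi\,du=\tfrac{15}4(S-\ln2)+\tfrac94+\tfrac34(2-\gamma_1)(5S-1).
$$
Therefore
$$
\gamma_1=3+\frac{11-15\ln2}{15S-3}=3.997\ldots
$$

Next put $\chi=\Theta-(u-1)/3$. Differentiation yields
$$
(\chi\varpi)'=\frac{\varpi}{D}\,A,\qquad A(u)=\frac{(u-1)(14-2u-4u^2)}{3(u+1)}+2(4-\gamma_1).
$$
On $[1,2]$, the function $A$ is positive up to the zero of $14-2u-4u^2$ and decreases afterwards. It therefore changes sign at most once. Since $\chi\varpi$ vanishes at both ends, $\chi\ge0$.

Where the first term of $A$ is positive, it is at most $l(8-10l)/6\le\frac4{15}$. Thus $A<0.28$. Also, $\varpi$ is increasing, because $\varpi'$ has the sign of $2+5u^2-u^4>0$. It follows that
$$
0\le\chi\le0.28\int_1^2\frac{du}{D}=0.07\ln2<0.05 .
$$

Up to $O(\varepsilon)$, time averages are averages over $u\in[1,2]$ with weight $\varpi$. The total weight is $\frac34\ln2$, and
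$$
\langle u\rangle=\frac{4(1-3S)}{\ln2}=1.6106\ldots,\qquad
\langle u^2\rangle=\frac{6(1-\ln2)}{\ln2}=2.6561\ldots
$$
The standard deviation of $u$ thus exceeds $0.249$, while that of $\chi$ is at most $0.025$. Hence
$$
\max\Theta-\langle\Theta\rangle\le\frac{2-\langle u\rangle}3+0.05<0.18,\qquad
\operatorname{sd}\Theta>\frac{0.249}3-0.025=0.058 .
$$
By Eq. (A2),
$$\mu_*+4\sigma_*-\max Y_*\ge0.026\,\varepsilon+O(\varepsilon^2),$$
which proves the lemma. $\square$
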